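# Kronecker states for any number of parts: the smallest W-stitching graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Kronecker states are the vectors fixed by the symmetric group $S_n$ in a tensor product of its irreducible representations. For two-row partitions, Gonzalez constructed them by contracting W-Kronecker states along trivalent graphs. He found graphs that span every Kronecker subspace of three and four parts, and proposed candidates for five. We solve the problem for every number $N\ge2$ of parts. An explicit recursive family of graphs with

$$\omega_N=2\left\lceil \frac{2^N-1}{3}\right\rceil-N$$

W vertices spans all $N$-part two-row Kronecker subspaces, for all $n$, and no graph with fewer vertices does. The same number is the exact minimum for generating generic $N$-qubit states from tripartite W states. In particular, five parts require exactly 17 vertices. We also express the Kronecker states that a graph misses through the equations of the qubit states it generates. This shows that the four-part ladder graph first fails at $n=12$, answering another question of Gonzalez.

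## 1. Introduction

Multipartite entanglement is hard to describe, so systematic sources of maximally entangled states are valuable. Representation theory provides one: an invariant vector in a tensor product of irreducible representations has maximally mixed one-party marginals [BLRV19]. For $S_n$ these vectors are the *Kronecker states*. They form the *Kronecker subspace*, whose dimension is a generalized Kronecker coefficient. A basis for it is equivalent to a set of Clebsch–Gordan coefficients of $S_n$.

Bipartite Kronecker states are the outputs of the concentration protocol of Matsumoto and Hayashi [MH07]. Botero and Mejía [BM18] extended that protocol to the W class and obtained one computable Kronecker state for each admissible tuple of two-row partitions. Gonzalez [Gon25] then introduced *W-state stitching*, which contracts these states along a graph. He proved that a graph generating the generic qubit states spans every Kronecker subspace. He gave such graphs for three and four parts, with 3 and 6 vertices. For five parts, his computer search found algebraically independent invariants on some graphs with 17 vertices and on none with 15.

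For general $N$, suitable graphs exist by universality of the ZW calculus [CK10, Had17]. A size of order $2^N$ can be obtained by translating state-preparation circuits, such as those of [PB11], gate by gate. The exact size is a question about the dimension of a tensor network variety [LQY12]. Counting parameters bounds that dimension from above [BDG23], but the bound need not be attained. See [BG26] for triangular networks and [Che26] for recent exact tangent-space calculations.

The main result of this work, Theorem 7, is that the count is attained for every $N$:

| $N$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| minimum number $\omega_N$ of W vertices | 0 | 3 | 6 | 17 | 36 | 79 | 162 |

The construction adds two qubits at a time, joining a new edge to the previous graph by $2^N-1$ *rungs*. Each rung must contribute all three of its parameters. We ensure this with a combinatorial marking of the graph that can be passed from one step to the next. The rank calculation follows the pattern of Terracini's lemma and of the specialization arguments used for secant varieties [AH95, CGG05]. No proof relies on computer calculation.

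Section 2 fixes the notation. Section 3 determines the span of the Kronecker states of any graph and gives the lower bound. Section 4 develops the construction, and Section 5 proves the main theorem. Section 6 contains two secondary results, and Section 7 concludes.

## 2. Preliminaries

This section recalls the two contractions that [Gon25] associates with a graph, one for qubits and one for representations of $S_n$.

### 2.1 Objects and notation

Let $\mathcal H_N=(\mathbb C^2)^{\otimes N}$ and $|W\rangle=|100\rangle+|010\rangle+|001\rangle$. States are not normalized. Besides the Pauli matrices, we use $\sigma_+=|0\rangle\langle1|$ and $\sigma_-=|1\rangle\langle0|$.

A *graph with $N$ parts* has $N$ labelled *terminals* of degree one and $\omega$ *W vertices* of degree three. Loops, multiple edges and several components are allowed. Including the external edges, it has

$$E=\frac{3\omega+N}{2}\tag{1}$$

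edges. In particular, $\omega+N$ is even.

Put a $2\times2$ matrix $A_e$ on each edge, with one index at each end. Contract the three indices at each W vertex with $|W\rangle$, and leave those at the terminals free. The result $\psi_G(A)\in\mathcal H_N$ is linear in each $A_e$. The inner matrices are the *stitches*, and the external ones are local operations.

Let $\mathcal V_G$ be the Zariski closure of the set of all $\psi_G(A)$. It is an irreducible cone, invariant under $GL_2^{\times N}$, and it is unchanged if we allow only invertible matrices. We call $G$ **dense** if $\mathcal V_G=\mathcal H_N$. In that case every state outside some hypersurface equals $\psi_G(A)$ for some invertible matrices $A_e$. A graph is dense exactly when the differential of $\psi_G$ is surjective at some point, and hence at a generic point.

### 2.2 Graph Kronecker states

We identify a partition $(n-\mu,\mu)$ with its second row $\mu$. The Schur transform is a real orthogonal change of basis giving

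$$(\mathbb C^2)^{\otimes n}\cong\bigoplus_{0\le\mu\le n/2}\{\mu\}\otimes[\mu].$$

Here $\{\mu\}$ is the irreducible representation of $GL_2$, of dimension $n-2\mu+1$, and $[\mu]$ is that of $S_n$. For $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^N)$, write $\{\boldsymbol\lambda\}$ and $[\boldsymbol\lambda]$ for the tensor products. Then

$$\operatorname{Sym}^n\mathcal H_N=\bigoplus_{\boldsymbol\lambda}\{\boldsymbol\lambda\}\otimes[\boldsymbol\lambda]^{S_n},\qquad k_{\boldsymbol\lambda}:=\dim[\boldsymbol\lambda]^{S_n}.\tag{2}$$

By [BM18, Theorem 1], every component of $|W\rangle^{\otimes n}$ is a product:

$$|W\rangle^{\otimes n}=\bigoplus_{\boldsymbol\nu\in\Lambda_n^W}|\Phi_{\boldsymbol\nu}\rangle\otimes|\mathcal K^W_{\boldsymbol\nu}\rangle .\tag{3}$$

The set $\Lambda_n^W$ indexes the nonzero components. It consists of the triples with $2\nu^i\le\nu^1+\nu^2+\nu^3\le n$ for all $i$. The vectors $|\mathcal K^W_{\boldsymbol\nu}\rangle$ are the *W-Kronecker states*.

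A *labelling* $\boldsymbol\mu$ assigns a partition to every edge of $G$. It is *admissible* if the triple at every W vertex lies in $\Lambda^W_n$. Placing W-Kronecker states at the vertices and the identity of $[\mu_e]$ on each edge gives the *graph Kronecker state*

$$|\mathcal K^{\boldsymbol\mu,G}\rangle\in[\boldsymbol\lambda]^{S_n},$$

where $\boldsymbol\lambda$ lists the labels at the terminals. Let $\mathcal K^G_{\boldsymbol\lambda}$ be the span of these states for fixed $\boldsymbol\lambda$, and let $k^G_{\boldsymbol\lambda}$ be its dimension.

We call $G$ **complete at $n$** if $k^G_{\boldsymbol\lambda}=k_{\boldsymbol\lambda}$ for all tuples of two-row partitions of $n$. We call it **complete** if this holds for every $n$.

## 3. Copies of graph states

Theorem 1 of [Gon25] gives density as a sufficient condition for completeness. We first turn this into an exact description of $\mathcal K^G_{\boldsymbol\lambda}$. Let $I_n(G)$ be the space of homogeneous polynomials of degree $n$ that vanish on $\mathcal V_G$.

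**Theorem 1.** *For every graph $G$ and every $n$,*

$$\operatorname{span}\{\psi^{\otimes n}:\psi\in\mathcal V_G\}=\bigoplus_{\boldsymbol\lambda}\{\boldsymbol\lambda\}\otimes\mathcal K^G_{\boldsymbol\lambda}.\tag{4}$$

*Hence $k_{\boldsymbol\lambda}-k^G_{\boldsymbol\lambda}$ is the multiplicity of $\{\boldsymbol\lambda\}^*$ in $I_n(G)$. In particular, $G$ is complete if and only if it is dense.*

*Proof.* The vector $\psi_G(A)^{\otimes n}$ is the contraction of $G$ with $|W\rangle^{\otimes n}$ at the vertices and $A_e^{\otimes n}$ on the edges. This contraction is linear in each edge operator. By Schur–Weyl duality,

$$\operatorname{span}\{A^{\otimes n}\}=\bigoplus_\mu\operatorname{End}\{\mu\}\otimes I_{[\mu]}.$$

The left side of (4) is therefore spanned by the contractions with edge operators $B_e\otimes I_{[\mu_e]}$, over all labellings $\boldsymbol\mu$ and all $B_e\in\operatorname{End}\{\mu_e\}$.

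The Schur transform is orthogonal, so it preserves index contraction. By (3), such a contraction vanishes unless $\boldsymbol\mu$ is admissible. If $\boldsymbol\mu$ is admissible, it equals $\Phi(B)\otimes|\mathcal K^{\boldsymbol\mu,G}\rangle$, where $\Phi(B)$ is the contraction of the $|\Phi_{\boldsymbol\nu}\rangle$ with the $B_e$. This proves the inclusion $\subseteq$.

For the converse, take every $B_e$ of rank one, so that each end of each edge carries its own vector. Then $\Phi(B)$ is the tensor product of the vectors at the terminals, multiplied by one scalar for each W vertex. Since $|\Phi_{\boldsymbol\nu}\rangle\ne0$, all these scalars can be made nonzero. The terminal vectors are arbitrary, so the $\Phi(B)$ span $\{\boldsymbol\lambda\}$. This proves (4).

The annihilator of (4) in the dual of (2) is $I_n(G)$, which gives the multiplicity statement. Finally, a closed cone is the whole space exactly when no nonzero homogeneous polynomial vanishes on it. ∎

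**Corollary 2.** *A complete graph with $N$ parts has at least $\omega_N$ W vertices.*

*Proof.* There are at most $(n+1)^E$ labellings, and $\dim\{\boldsymbol\lambda\}\le(n+1)^N$. Completeness and (2) give

$$\binom{n+2^N-1}{n}=\sum_{\boldsymbol\lambda}k^G_{\boldsymbol\lambda}\dim\{\boldsymbol\lambda\}\le(n+1)^{E+N}$$

for all $n$. The left side is a polynomial in $n$ of degree $2^N-1$, so $E+N\ge2^N-1$. By (1), $E+N$ is three times the integer $(\omega+N)/2$. Thus $(\omega+N)/2\ge\lceil(2^N-1)/3\rceil$. ∎

For even $N$, the number $2^N-1$ is divisible by 3. A graph attaining the bound then has no parameter to spare.

## 4. Multiqubit construction from rungs

We now build dense graphs. We begin with two local rules and the four-qubit case, and then describe the step from $N$ to $N+2$ qubits.

### 4.1 Stitching rules

**(i) Rungs.** Insert a W vertex in an edge, and read its two indices along that edge as a matrix. This matrix is $\sigma_x$ when the third index is 0, and $|0\rangle\langle0|$ when it is 1. Multiply by $g$ on the left and by $\sigma_xg^{-1}$ on the right, absorbing these factors in the adjacent edges. The two matrices become $I$ and $X=g\sigma_+g^{-1}$, an arbitrary nonzero nilpotent matrix.

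A *rung* is a new edge joining two inserted vertices. With the stitch $\operatorname{diag}(1,t)$, it applies

$$I\otimes I+t\,X\otimes Y\tag{5}$$

to the two edges it joins, for any nilpotent $X$ and $Y$. It costs two W vertices.

**(ii) The GHZ vertex.** A triangle of W vertices with identity stitches gives

$$|111\rangle+|W\rangle=\tfrac12\left[(|0\rangle+|1\rangle)^{\otimes3}-(|0\rangle-|1\rangle)^{\otimes3}\right].$$

This state is locally equivalent to $|000\rangle+|111\rangle$ [CK10, Gon25]. In this section we therefore allow one trivalent *GHZ vertex* carrying $|000\rangle+|111\rangle$. Replacing it by a triangle preserves density, so it counts as three W vertices.

### 4.2 Three rungs between two edges

Join two edges by three rungs, attached in the order $1,2,3$ along the first edge. Using the same order on the second edge gives the *ladder* $G_{\rm lad}$. Using the order $2,1,3$ gives the *crossed block* $G_{\rm cr}$. Both graphs appear in [Gon25], where $G_{\rm cr}$ is the graph for generic four-qubit states. We give a direct proof of its density that also treats the ladder.

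As in [VDDV02], regard a four-qubit state as an operator $R$ on $\mathbb C^2\otimes\mathbb C^2$. Equip this space with the symmetric bilinear form $q=\varepsilon\otimes\varepsilon$, where $\varepsilon$ is the Levi-Civita form. The group $SL_2^{\times4}$ then acts on $R$ through left and right multiplication by $SO_4$.

Write $R^\vee$ for the $q$-adjoint of $R$, and $ww^\vee$ for the map $z\mapsto q(w,z)w$. The isotropic vectors of $q$ are the product vectors. Consequently, the operators (5) are exactly the $I+ww^\vee$ with $q(w,w)=0$.

**Lemma 3.** *The graph $G_{\rm cr}$ is dense, and $\dim\mathcal V_{G_{\rm lad}}\ge15$.*

*Proof.* Let rungs 1 and 2 carry $r\,\sigma_+\otimes\sigma_+$ and $r\,\sigma_-\otimes\sigma_-$. Together they apply

$$M=I+r(\sigma_+\otimes\sigma_++\sigma_-\otimes\sigma_-)+r^2C.$$

Here $C=\sigma_+\sigma_-\otimes\sigma_-\sigma_+$ for the crossed block, and $C=\sigma_+\sigma_-\otimes\sigma_+\sigma_-$ for the ladder. On the planes spanned by $|00\rangle,|11\rangle$ and by $|01\rangle,|10\rangle$,

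$$M_{\rm cr}=\begin{pmatrix}1&r\\ r&1\end{pmatrix}\oplus\begin{pmatrix}1+r^2&0\\0&1\end{pmatrix},\qquad M_{\rm lad}=\begin{pmatrix}1+r^2&r\\ r&1\end{pmatrix}\oplus I .$$

On each plane, taking the adjoint exchanges the diagonal entries. For generic $r$, the operator $S=M^\vee M$ is diagonalizable with spectrum $(s_1,s_2,s_3,s_3)$, where the $s_i$ are distinct and nonzero:

$$\begin{aligned}G_{\rm cr}:&\quad (s_1,s_2,s_3)=\big((1+r)^2,\ (1-r)^2,\ 1+r^2\big),\\ G_{\rm lad}:&\quad (s_1,s_2,s_3)=(\kappa,\ \kappa^{-1},\ 1),\qquad \kappa+\kappa^{-1}=2+4r^2 .\end{aligned}$$

The third rung gives $R=M(I+ww^\vee)$ with $w$ isotropic. The operator $R^\vee R$ is conjugate to $S(I+2ww^\vee)$. In a $q$-orthonormal eigenbasis of $S$, put $c_1=w_1^2$, $c_2=w_2^2$ and $c_3=w_3^2+w_4^2$. With $f(z)=\prod_{i=1}^3(z-s_i)$, the rank-one determinant formula gives

$$\det(z-R^\vee R)=(z-s_3)\cdot f(z)\Big(1-2\sum_{i=1}^3\frac{s_ic_i}{z-s_i}\Big).$$

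By partial fractions, the expression following $(z-s_3)$ runs over all monic cubics as $c$ runs over $\mathbb C^3$. Its constant term is $f(0)(1+2\sum_ic_i)$, and isotropy is the condition $\sum_i c_i=0$.

After rescaling $R$, we therefore obtain every spectrum $(z_1,z_2,z_3,z_4)$ with $z_4\ne0$ and

$$\frac{z_1z_2z_3}{z_4^3}=\frac{s_1s_2}{s_3^2}=\begin{cases}\left(\dfrac{1-r^2}{1+r^2}\right)^2&\text{for }G_{\rm cr},\\[2mm] 1&\text{for }G_{\rm lad}.\end{cases}$$

As $r$ varies, these spectra form a set of dimension 4 in the first case and 3 in the second. In both cases the generic one has distinct nonzero entries.

Suppose that $R$ has such a spectrum and $O_1RO_2=R$ with $O_1,O_2\in SO_4$. Then $O_2$ commutes with $R^\vee R$, so it is diagonal with entries $\pm1$ in an orthonormal eigenbasis. It also determines $O_1$. The stabilizer of $R$ is thus finite, and its orbit has dimension 12. The spectrum is constant on orbits, so the two varieties have dimensions at least $12+4$ and $12+3$. ∎

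### 4.3 Marked graphs

Let $G$ be a graph without loops and with at most one GHZ vertex. Its *roots* are the terminals and the GHZ vertex, if present. In the next definition, "vertex" includes the roots.

**Definition.** A *marking* of $G$ consists of

1. a spanning forest $T$ in which every tree, possibly a single vertex, contains exactly one root;
2. an assignment of each vertex $v$ to an incident edge $p(v)$.

The *weight* of an edge is

$$m_e=|p^{-1}(e)|+\begin{cases}0,&e\in T,\\1,&e\notin T.\end{cases}$$

We require that $m_e\in\{0,2,3\}$ for every edge and that $\sum_em_e=2^N-1$.

A marking splits the tangent space into pieces of dimension two and three, each belonging to a single edge. To state this, fix matrices $A$ with $\psi=\psi_G(A)\neq0$ and put $U=\mathcal H_N/\mathbb C\psi$. Write $\psi[e,B]\in U$ for the class of the state obtained by replacing $A_e$ with $B$. Let $L_e$ be the space of all $\psi[e,B]$. Since $\psi[e,A_e]=0$, we have $\dim L_e\le3$.

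**Lemma 4.** *If $G$ is dense and marked, then for generic $A$ there are subspaces $P_e\subseteq L_e$ with $\dim P_e=m_e$ and $U=\bigoplus_eP_e$.*

*Proof.* Take $A$ generic. Then $\sum_eL_e=U$, and every $A_e$ is invertible with nonzero entries. Define

$$h_e=\psi\big[e,|1\rangle\langle1|\big].$$

For a vertex $v$, choose an incident edge $e$ and write $A_e$ with its row index at $v$. Define

$$x_v=\begin{cases}\psi[e,\sigma_-A_e],&v\text{ a terminal or a W vertex},\\ \psi\big[e,|1\rangle\langle1|A_e\big],&v\text{ the GHZ vertex}.\end{cases}$$

At a W vertex this amounts to replacing the vertex tensor by $|000\rangle$. At the GHZ vertex it amounts to replacing it by $|111\rangle$. Hence $x_v$ does not depend on the choice of $e$. These vectors satisfy two relations.

*Edge relation.* Let $e=uv$, with the row index at $u$ and with $v$ not the GHZ vertex. Write $a_{ij}$ for the entries of $A_e$. The matrices that define $x_u$, $x_v$ and $h_e$ are

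$$\begin{pmatrix}0&0\\a_{00}&a_{01}\end{pmatrix}\text{ or }\begin{pmatrix}0&0\\a_{10}&a_{11}\end{pmatrix},\qquad\begin{pmatrix}0&a_{00}\\0&a_{10}\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

Together with $A_e$ they span all $2\times2$ matrices. Therefore

$$L_e=\operatorname{span}\{x_u,x_v,h_e\}.\tag{6}$$

*Vertex relation.* Every term of $|W\rangle$ contains exactly one 1. At a W vertex $v$, this gives $\sum_{e\ni v}\psi\big[e,|1\rangle\langle1|A_e\big]=0$ in $U$. Moreover,

$$|1\rangle\langle1|A_e=\frac{a_{10}}{a_{00}}\,\sigma_-A_e+\gamma_e\,|1\rangle\langle1|,\qquad\gamma_e=\frac{\det A_e}{a_{00}}\ne0 .$$

It follows that

$$\sum_{e\ni v}\gamma_eh_e\in\mathbb Cx_v.\tag{7}$$

Let $P_e$ be spanned by the $x_v$ with $p(v)=e$, together with $h_e$ if $e\notin T$. The sum $U'=\sum_eP_e$ contains every $x_v$, and every $h_e$ with $e\notin T$.

Each edge of $T$ joins a W vertex $v$ to its parent. The other two edges at $v$ either lie outside $T$ or lead to children of $v$. Using (7) and induction from the leaves, we get $h_e\in U'$ for every $e\in T$. By (6), $U'=U$.

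We have spanned $U$ with $\sum_em_e=2^N-1=\dim U$ vectors, so they form a basis. ∎

### 4.4 Adding two qubits

Let $G$ be marked, and put $D=2^N-1$. Its *extension* $G^+$ is built as follows.

1. Add a new edge, the *rail*, between two new terminals $\ell$ and $\ell'$.
2. Join each edge $e$ of $G$ to the rail by $m_e$ rungs. Rungs from the same edge end at consecutive vertices of the rail. The edges can be taken in any order.
3. When $m_e=3$, arrange the three rungs as a crossed block.

The graph $G^+$ has $N+2$ parts and $2D$ additional W vertices.

The crossing is needed for the argument. To first order, a weak rung contributes a tangent space to the cone of products $X\otimes Y$ of nilpotent matrices. This is the cone over $\mathbb P^1\times\mathbb P^1$ embedded in bidegree $(2,2)$, and three of its tangent spaces span only eight of the nine available dimensions [CGG05]. Lemma 3 supplies the ninth.

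**Proposition 5.** *If $G$ is dense and marked, then $G^+$ is dense.*

*Proof.* Fix $A$ as in Lemma 4, and orient the edges of $G$. Identify the states of the two new qubits with $2\times2$ matrices, so that $\mathcal H_{N+2}=\mathcal H_N\otimes\mathfrak{gl}_2$.

*Step 1: choosing the nilpotent matrices.* Put

$$\bar U=U\Big/\sum_{m_e=3}L_e .$$

For an edge of weight 3 we have $P_e=L_e$. Hence $\bar U$ is the direct sum of the images of the planes $P_e$ with $m_e=2$.

Consider the curve of nonzero nilpotent matrices

$$X(s)=\sigma_++s\,\sigma_z-s^2\sigma_- ,$$

and let $a_e(s)$ be the image of $\psi[e,X(s)A_e]$ in $\bar U$. The bivectors

$$X(s)\wedge X'(s)=\sigma_+\wedge\sigma_z-2s\,\sigma_+\wedge\sigma_--s^2\,\sigma_z\wedge\sigma_-$$

span $\Lambda^2\mathfrak{sl}_2$. The map $X\mapsto\psi[e,XA_e]$ sends $\mathfrak{sl}_2$ onto $L_e$. Therefore the bivector of the plane $P_e$ in $\bar U$ is a linear combination of the $a_e(s)\wedge a_e'(s)$.

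The exterior product of these bivectors over all edges of weight 2 is nonzero. Expanding it by multilinearity gives numbers $s_e$ with

$$\bigwedge_{m_e=2}a_e(s_e)\wedge a_e'(s_e)\ne0 .$$

Put $\tilde s_e=s_e+\delta$ with $\delta\ne0$ small. By continuity and by taking difference quotients, each of the families

$$\{a_e(s_e),a'_e(s_e)\}_e,\qquad\{a_e(\tilde s_e),a'_e(\tilde s_e)\}_e,\qquad\{a_e(s_e),a_e(\tilde s_e)\}_e\tag{8}$$

is a basis of $\bar U$.

*Step 2: a family of states.* Let the edges of $G$ carry variable matrices, and let the rail carry a variable matrix $B$. Insert the rungs as follows.

- A crossed block at $e$ applies an arbitrary operator $R_e\in\mathfrak{gl}_2\otimes\mathfrak{gl}_2$. By Lemma 3 and continuity, the resulting state lies in $\mathcal V_{G^+}$.
- The two rungs at an edge of weight 2 apply $I\otimes I+t_j\,X(s_j)\otimes Y_j$. For the first rung, $Y_j=X(y_j)$. For the second, $Y_j=X(y_j)^T$. Each rung $j$ has its own variables $t_j,s_j,y_j$.

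This defines a polynomial map into $\mathcal V_{G^+}$. Evaluate its Jacobian at the fixed $A$, with $B=I$, $R_e=I\otimes I$, $y_j=0$ and all $t_j=t$. Take $s_j=s_e$ for first rungs and $s_j=\tilde s_e$ for second rungs.

The columns belonging to $s_j$ and $y_j$ are divisible by $t$. Divide them by $t$ and then set $t=0$. If the resulting columns span $\mathcal H_{N+2}$, then the Jacobian is surjective for small $t\neq0$.

*Step 3: the rank.* The columns of the edge matrices span $\mathcal H_N\otimes I$, because $G$ is dense and $A$ is generic. Those of $B$ span $\psi\otimes\mathfrak{gl}_2$. The quotient by these two spaces is $U\otimes\mathfrak{sl}_2$.

In this quotient the columns of $R_e$ span $L_e\otimes\mathfrak{sl}_2$, which leaves $\bar U\otimes\mathfrak{sl}_2$. There, an edge of weight 2 contributes the six columns

$$\begin{array}{lll}a_e(s_e)\otimes\sigma_+,&a'_e(s_e)\otimes\sigma_+,&a_e(s_e)\otimes\sigma_z,\\ a_e(\tilde s_e)\otimes\sigma_-,&a'_e(\tilde s_e)\otimes\sigma_-,&a_e(\tilde s_e)\otimes\sigma_z .\end{array}$$

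By the three bases in (8), these span $\bar U\otimes\sigma_+$, $\bar U\otimes\sigma_-$ and $\bar U\otimes\sigma_z$. The rank is therefore full. ∎

To repeat the step, we must mark the new graph.

**Proposition 6.** *The extension of a marked graph has an explicit marking.*

*Proof.* An edge of weight 0 belongs to $T$ and is not subdivided. Keep it in the forest, with weight 0.

Let $e=ab$ have positive weight, and name its ends so that $p(a)=e$. In $G^+$ it becomes a path $a,u_1,\dots,u_{m_e},b$. If $e\in T$, put the whole path in the new forest. If $e\notin T$, put all of it in the forest except $au_1$. Assign vertices to edges according to the following table.

| old edge | new assignments | weights along the path |
|---|---|---|
| $e\in T$, $m_e=2$ | $a,u_1\mapsto au_1$; $\ u_2,b\mapsto u_2b$ | $2,0,2$ |
| $e\notin T$, $m_e=2$ | $a\mapsto au_1$; $\ u_1,u_2\mapsto u_1u_2$ | $2,2,0$ |
| $e\notin T$, $m_e=3$ | $a\mapsto au_1$; $\ u_1,u_2\mapsto u_1u_2$; $\ u_3,b\mapsto u_3b$ | $2,2,0,2$ |

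In the second row $p(b)\ne e$, so $b$ is assigned on another path. Every old vertex and every $u_i$ is thus assigned exactly once.

Write the rail as $\ell,v_1,\dots,v_D,\ell'$. Add the path $v_1,\dots,v_D$ and the rung at $v_1$ to the forest. Leave out the other rungs and the two end edges of the rail. Assign

$$\ell,v_1\mapsto\ell v_1,\qquad\ell'\mapsto v_D\ell',\qquad v_i\mapsto\text{the rung at }v_i\quad(2\le i\le D).$$

The edge $\ell v_1$ has weight 3. The edge $v_D\ell'$ and the last $D-1$ rungs have weight 2. The first rung and the inner edges of the rail have weight 0.

The new forest arises from $T$ by subdividing edges, attaching pendant paths and adding the isolated roots $\ell,\ell'$. So it is spanning, and each tree contains exactly one root. Each old edge contributes total weight $2m_e$. The sum of all weights is therefore

$$2D+3+2+2(D-1)=4D+3=2^{N+2}-1.\qquad∎$$

## 5. $N$-part Kronecker states

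The recursion starts from two marked graphs, each with a forest that has no edges.

- $G_2$ is a single edge between two terminals, both assigned to it. Its weight is 3. It generates every two-qubit state.
- $G_3$ is a GHZ vertex joined to three terminals. Each terminal is assigned to its own edge, and the GHZ vertex to the first edge. The weights are $3,2,2$. This graph is dense because the GHZ class is dense in $\mathcal H_3$ [DVC00].

Define $G_{N+2}=G_N^+$, with the marking of Proposition 6. For odd $N$, replace the GHZ vertex by a triangle at the end.

**Theorem 7.** *Let $N\ge2$. The graph $G_N$ has*

$$\omega_N=2\left\lceil\frac{2^N-1}{3}\right\rceil-N$$

*W vertices and generates a dense set of $N$-qubit states. For every $n$ and every $N$-tuple $\boldsymbol\lambda$ of partitions of $n$ with at most two rows, its graph Kronecker states span $[\boldsymbol\lambda]^{S_n}$. No graph with fewer W vertices is dense, and none spans all these subspaces.*

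*Proof.* Propositions 5 and 6 show by induction that every $G_N$ is dense. By rule (ii), it remains dense when the GHZ vertex is replaced by a triangle. Theorem 1 then gives completeness.

The initial graphs have $0=\omega_2$ and $3=\omega_3$ W vertices. Each extension adds $2(2^N-1)$ of them. Since $2^{N+2}-1=(2^N-1)+3\cdot2^N$,

$$\omega_{N+2}-\omega_N=2\cdot2^N-2,$$

which proves the count. Minimality follows from Corollary 2 and Theorem 1. ∎

An orthonormal basis of any two-row Kronecker subspace is now obtained by applying the Gram–Schmidt process to the states $|\mathcal K^{\boldsymbol\mu,G_N}\rangle$. Only three-part W-Kronecker states are needed as input. For $N=3$ and $N=4$, the construction returns the triangle and the crossed block used in [Gon25].

### Five parts

The graph $G_5$ consists of a triangle $g_1g_2g_3$, the four paths

$$g_1\,u_1\,u_2\,u_3\,\ell_1,\qquad g_2\,u_4\,u_5\,\ell_2,\qquad g_3\,u_6\,u_7\,\ell_3,\qquad \ell_4\,v_1\cdots v_7\,\ell_5,$$

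and the rungs $u_1v_2$, $u_2v_1$ and $u_iv_i$ for $3\le i\le7$. Its terminals are $\ell_1,\dots,\ell_5$, and it has $3+7+7=17$ W vertices.

In the proof of Proposition 5, the 32 dimensions split as $8+3+9+6+6$. These come from the three-qubit state, the rail, the crossed block and the two pairs of rungs. Theorem 7 proves that this graph spans every five-part two-row Kronecker subspace. It also explains why the search in [Gon25] found no suitable graph with 15 vertices.

## 6. Other results

### 6.1 Where the ladder fails

The ladder has as many vertices as $G_4$. Gonzalez reported that it is complete for $n\le11$ although it does not generate generic states, and left open where it first fails. Theorem 1 reduces this question to finding its equations.

**Theorem 8.** *The variety $\mathcal V_{G_{\rm lad}}$ is the irreducible hypersurface of degree 12 defined by*

$$F(R)=\frac{\det\!\big((R^\vee R)^2-(\det R)\,I\big)}{\det R}.$$

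*Consequently, displaying the dependence on $n$,*

$$k^{G_{\rm lad}}_{\boldsymbol\lambda}(n)=k_{\boldsymbol\lambda}(n)-k_{\boldsymbol\lambda-(6,6,6,6)}(n-12),$$

*where the last term is zero if some $\lambda^i<6$. The ladder is complete at $n$ exactly when $n\le11$. At $n=12$ it misses one dimension, in the subspace where all four partitions are $(6,6)$.*

*Proof.* The numerator of $F$ has degree 16 and vanishes where $\det R=0$. Since the determinant is irreducible, $F$ is a polynomial of degree 12. It is invariant under $SO_4\times SO_4$. On matrices that are diagonal in a $q$-orthonormal basis,

$$F(\operatorname{diag}(d_1,d_2,d_3,d_4))=\prod_{i=1}^4\Big(d_i^3-\prod_{j\ne i}d_j\Big).\tag{9}$$

A rung with a general stitch $A=(a_{ij})$, where $a_{00}\neq0$, applies

$$a_{00}\Big[\big(I+\tfrac{a_{10}}{a_{00}}X\big)\otimes\big(I+\tfrac{a_{01}}{a_{00}}Y\big)\Big]\Big(I\otimes I+\tfrac{\det A}{a_{00}^2}\,X\otimes Y\Big).$$

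This is an instance of the parameter pushing of [Gon25]. Moving all invertible one-qubit factors to one end of the ladder only conjugates the nilpotent matrices. A generic ladder state therefore has the form

$$R=c\,O\prod_{j=1}^3(I+w_jw_j^\vee),\qquad O\in SO_4,\quad q(w_j,w_j)=0 .$$

Here $\det R=c^4$. A nonzero vector orthogonal to $w_1,w_2,w_3$ is an eigenvector of $R^\vee R$ with eigenvalue $c^2$. Hence $F(R)=0$.

By Lemma 3, $\mathcal V_{G_{\rm lad}}$ is then an irreducible hypersurface. Its equation $F_0$ divides $F$. It is invariant under $SO_4\times SO_4$, because this group preserves the hypersurface and has no nontrivial characters.

The restriction of $F_0$ to diagonal matrices is homogeneous of positive degree and divides (9). It is symmetric in the $d_i$, as conjugation by signed permutation matrices shows. The four cubics in (9) are irreducible, pairwise nonproportional and permuted transitively. All four must divide this restriction, so $F_0$ is proportional to $F$.

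Thus $I_n(G_{\rm lad})$ consists of the multiples of $F$ of degree $n$. As an invariant of degree 12, $F$ spans the dual of the representation $\{\boldsymbol\lambda\}$ with all four partitions equal to $(6,6)$. The remaining claims follow from (2) and Theorem 1. ∎

### 6.2 One graph for every state

A dense graph may miss special states. Roughly twice as many vertices suffice to obtain all of them.

**Corollary 9.** *For $N\ge2$, a single graph with $2\omega_N+N$ W vertices generates every nonzero $N$-qubit state exactly, using invertible edge matrices.*

*Proof.* Identify $\mathcal H_N$ with the algebra $\mathbb C[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$. A W vertex with $\sigma_x$ on one edge is the multiplication of $\mathbb C[z]/(z^2)$ [CK10]. Joining the corresponding terminals of two copies of $G_N$ at $N$ new vertices therefore multiplies their states.

The states generated by $G_N$ with invertible matrices contain a nonempty Zariski open subset $\mathcal O$ of the group of units. This group is irreducible. For any unit $\phi$, the open sets $\mathcal O$ and $\phi\,\mathcal O^{-1}$ must intersect, so $\phi$ is a product of two elements of $\mathcal O$. Finally, every nonzero state becomes a unit after applying $\sigma_x$ to suitable qubits. ∎

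## 7. Conclusions

W-state stitching produces all two-row Kronecker subspaces for any number of parts. The smallest graph that does so has exactly $2\lceil(2^N-1)/3\rceil-N$ vertices. For an arbitrary graph, the missing Kronecker states are counted by the equations of its qubit states.

The graph Kronecker states form a spanning set, and we have not given a closed rule for selecting a basis among them. We also have not determined the smallest graph for a single value of $n$, or the smallest graph that generates every qubit state exactly. The last number lies between $\omega_N$ and $2\omega_N+N$.
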